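\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[Nearly Gorenstein blowup algebras]{Nearly Gorenstein blowup algebras and a conjecture of Endo and Yoshida}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
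Let $I$ be an ideal of finite colength in a two-dimensional regular local ring with infinite residue field. We prove the conjecture of Endo and Yoshida that if the extended Rees algebra of $I$ is nearly Gorenstein, then $I$ is a parameter ideal or integrally closed. This follows from a structure theorem for ideals of reduction number one in Gorenstein local rings of any dimension $d\ge 2$. Such an ideal with a nearly Gorenstein, non-Gorenstein extended Rees algebra exists precisely over two-dimensional hypersurfaces, and it is integrally closed precisely when the ring is regular. We also answer a question of the same authors by showing that the nearly Gorenstein property passes from the Rees algebra to the associated graded ring.
\end{abstract}

\maketitle

\section{Introduction}

The blowup algebras of an ideal are often Cohen--Macaulay but seldom Gorenstein. Several conditions lying between these two have therefore been studied. For example, the Rees algebra of a complete ideal of finite colength in a two-dimensional regular local ring with infinite residue field is always almost Gorenstein~\cite{GMTY}. A different condition was put forward by Herzog, Hibi and Stamate~\cite{HHS}. The trace of the canonical module of a Cohen--Macaulay ring defines its non-Gorenstein locus, and the ring is called nearly Gorenstein if this trace contains the maximal ideal.

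Nearly Gorenstein blowup algebras were recently investigated by Endo and Yoshida~\cite{EY}. Let $(A,\fm)$ be a two-dimensional regular local ring with infinite residue field, and let $I$ be an $\fm$-primary ideal which is not a parameter ideal. Under the assumption that $I$ is integrally closed, they proved that the extended Rees algebra $\cR'$ of $I$ is nearly Gorenstein exactly when
$$I=\fm^r\quad\text{or}\quad I=(x^2,xy,y^{n+1})$$
for a regular system of parameters $x,y$. They conjectured that the nearly Gorenstein property of $\cR'$ already forces $I$ to be integrally closed \cite[Conjecture 4.14]{EY}. We prove this conjecture in Theorem~\ref{conjecture}.

Most of the argument works in greater generality. Let $A$ be a Gorenstein local ring of dimension $d\ge2$, suppose that $I^2=QI$ for a parameter ideal $Q\subset I$, and put $J=Q:I$. Our main result, Theorem~\ref{structure}, says that $\cR'$ is nearly Gorenstein without being Gorenstein if and only if $d=2$ and
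$$I=PJ,\qquad P+J=\fm$$
for some parameter ideal $P$. The same holds for the associated graded ring. In Theorem~\ref{singular} we find that such ideals exist exactly when $A$ is a two-dimensional hypersurface, and that they are never integrally closed when $A$ is singular. Thus the statement of the conjecture fails over every singular hypersurface of dimension two, including the rational double points.

Endo and Yoshida also asked whether the associated graded ring of an $\fm$-primary ideal in a Cohen--Macaulay local ring of dimension at least two is nearly Gorenstein whenever the Rees algebra is \cite[Question 1.1 (1)]{EY}. They showed this for ideals of reduction number one in Gorenstein rings. Theorem~\ref{question} gives a positive answer for all ideals of height at least two. Combining it with Theorem~\ref{structure}, we obtain in Corollary~\ref{rees} the complete list of nearly Gorenstein, non-Gorenstein Rees algebras in the situation of the preceding paragraph.

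The decisive step is Lemma~\ref{connected}. In degree one the canonical trace has three parts, whose non-vanishing loci on the exceptional fiber are disjoint. Since the fiber is connected, only one part can matter, and this produces the factorization of $I$. In the regular case we then finish by counting infinitely near base points with the Hoskin--Deligne formula.

\section{Preliminaries}

In this section we collect the notation and the known results that we use. Our general references are \cite{BH} and \cite{HS}.

Throughout, $(A,\fm)$ is a Cohen--Macaulay local ring of dimension $d\ge2$ with a canonical module and an infinite residue field $k$. Length, minimal number of generators and multiplicity are denoted by $\ell$, $\mu$ and $e$. For a proper ideal $I$ we set $I^n=A$ when $n\le0$, and
$$\cR=A[It],\qquad \cR'=A[It,u],\qquad G=\cR'/u\cR'=\bigoplus_{n\ge0}I^n/I^{n+1},$$
where $u=t^{-1}$. Each of these rings has a unique maximal graded ideal.

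Let $S$ be one of them, and suppose that it is Cohen--Macaulay with graded canonical module $K_S$. The \textit{canonical trace} $\tr(K_S)$ is the sum of the images of all homogeneous $S$-linear maps $K_S\to S$, of any degree. It is not affected by shifting $K_S$, and it is the unit ideal if and only if $S$ is Gorenstein. The ring $S$ is \textit{nearly Gorenstein} if it is Cohen--Macaulay and $\tr(K_S)$ contains the maximal graded ideal.

Since $u$ is a nonzerodivisor, $\cR'$ is Cohen--Macaulay or Gorenstein if and only if $G$ is. Moreover, $K_G\cong K_{\cR'}/uK_{\cR'}$ up to a shift. By reducing linear maps modulo $u$ we see that
\begin{equation}\label{descent}
\cR'\text{ nearly Gorenstein}\ \Longrightarrow\ G\text{ nearly Gorenstein}.
\end{equation}

We call an $\fm$-primary ideal $I$ \textit{stable} if $I^2=QI$ for some parameter ideal $Q\subset I$. Then $G$ and $\cR$ are Cohen--Macaulay (\cite{VV}, \cite{GS}). Conversely, let $A$ be regular of dimension two and let $I$ be an $\fm$-primary ideal such that $G$ is Cohen--Macaulay. Then $\cR$ is Cohen--Macaulay by a theorem of Lipman~\cite{Li}, and hence $I$ is stable by~\cite{GS}.

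Suppose that $A$ is Gorenstein and that $Q=(q_1,\ldots,q_d)$ is a parameter ideal. Duality in $A/Q$ gives, for every ideal $\fa\supset Q$,
\begin{equation}\label{duality}
Q:(Q:\fa)=\fa\quad\text{and}\quad \ell(A/\fa)+\ell(A/(Q:\fa))=\ell(A/Q).
\end{equation}
Let $P=(c_1,\ldots,c_d)$ be a parameter ideal containing $Q$. Write $q_i=\sum_l a_{il}c_l$ and $\delta=\det(a_{il})$. By \cite[Corollary 2.3.10]{BH} and \eqref{duality},
\begin{equation}\label{determinant}
Q:P=Q+(\delta)\quad\text{and}\quad Q:\delta=P.
\end{equation}
We will also use the elementary fact that $(ab,q):a=(b,q)$ whenever $ab,q$ is a regular sequence.

Finally, let $A$ be regular of dimension two and let $\fa$ be an $\fm$-primary ideal. The Hilbert--Burch theorem implies that $\mu(\fa)\le\ord(\fa)+1$, where $\ord$ is the $\fm$-adic order. Suppose that $\fa$ is integrally closed. For a two-dimensional regular local ring $B$ infinitely near to $A$, let $r_B$ be the order of the transform of $\fa$ in $B$, and let $f_B$ be the degree of the residue field of $B$ over $k$. In particular $r_A=\ord(\fa)$ and $f_A=1$. The \textit{Hoskin--Deligne formula} \cite[Section 14.5]{HS}, applied to $\fa$ and its powers, gives
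\begin{equation}\label{HD}
\ell(A/\fa)=\sum_B f_B\,\frac{r_B(r_B+1)}2\quad\text{and}\quad e(\fa)=\sum_Bf_Br_B^2.
\end{equation}

\section{Factorizing an ideal by means of the canonical trace}

In this section $A$ is Gorenstein and $I$ is stable, with $I^2=QI$. We compute the canonical trace of $G$ in degrees zero and one, and deduce a factorization of $I$ in Proposition~\ref{factorization}.

\begin{notation}
We write $J:=Q:I$ and $C:=I:J$.
\end{notation}

Note that $I\subset J$, because $I^2\subset Q$. By \eqref{duality} we have $I=Q:J$, and therefore
\begin{equation}\label{C}
C=Q:J^2.
\end{equation}

The following description of the canonical module is well known (compare \cite[Theorem 2.7]{U}). We prove it in the form that we need.

\begin{lemma}\label{canonical}
\begin{itemize}
\item[a)] We have $IJ=QJ$. Up to a shift, the canonical module of $\cR'$ is the ideal
$$K=(u,J)\cR'=\bigoplus_{n<0}At^n\oplus\bigoplus_{n\ge0}Q^nJt^n.$$
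\item[b)] If $Q'$ is any parameter ideal which is a reduction of $I$, then $I^2=Q'I$ and $Q':I=J$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The ring $S=A[Qt,u]$ is Gorenstein, since $S/uS$ is a polynomial ring over $A/Q$. By stability $\cR'=S+S\cdot It$, and the two rings agree after inverting $u$. Hence the canonical module $\Hom_S(\cR',S)$ is the conductor $\{s\in S\mid s\cdot It\subset S\}$. Its component of degree $n$ is given by the elements $a\in Q^n$ with $aI\subset Q^{n+1}$. For $n<0$ these form all of $A$. For $n\ge0$ they form $Q^nJ$, because $Q^n/Q^{n+1}$ is free over $A/Q$. The conductor is an ideal of $\cR'$, so that $IJ\subset QJ$.

b) As $G$ is Cohen--Macaulay, both $Qt$ and $Q't$ define regular sequences of $d$ linear forms in $G$. The two quotients then have the same Hilbert function. Thus $I^2=Q'I+I^3$, and $I^2=Q'I$ by Nakayama's lemma. Furthermore $\ell(I/Q')=\ell(I/Q)$, which settles the case $I=Q$. If $I\ne Q$, then a) shows that $J$ is the annihilator in $A$ of the lowest nonzero component of $K_G$. The same is true of $Q':I$.
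\end{proof}

Put $M:=K/uK$, so that $M\cong K_G$ up to a shift. Then
$$M_{-1}=A/J\quad\text{and}\quad M_0=J/QJ.$$
The $G$-module $M$ is generated by the class $\eps\in M_{-1}$ of $u$ and the classes $[j]\in M_0$ of the elements $j\in J$. For $a\in I^n$ we write $at^n$ also for the class of $a$ in $G_n$. We denote by $W$ the image of $CJ$ in $G_1=I/I^2$.

\begin{lemma}\label{trace}
Let $T=\tr(K_G)$.
\begin{itemize}
\item[a)] We have $T_0=(C+J)/I$. In particular, $G$ is Gorenstein if and only if $J=A$ or $C=A$, that is, $I=Q$ or $I=J$.
\item[b)] There are $A$-submodules $U,V\subset G_1$ such that
$$T_1=W+U+V+T_0G_1\quad\text{and}\quad JU=0,\quad CV=0,\quad UV=0.$$
\item[c)] If $I=CJ$ and $\fm\subset C+J$, then $\cR'$ is nearly Gorenstein.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\ge0$ set $U_n:=\{g\in G_n\mid Jg=0\}$, so that $U_0=C/I$. Let $a\in I^n$ represent an element of $U_n$. Then $aJ\subset I^{n+1}$, and multiplication by $at^{n+1}$ maps $K$ into $\cR'$. It induces a map $\varphi_a\colon M\to G$ with
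$$\varphi_a(\eps)=at^n\quad\text{and}\quad \varphi_a([j])=ajt^{n+1}.$$

Let $\varphi\colon M\to G$ be any homogeneous map. Since $J\eps=0$, the element $\varphi(\eps)$ is zero or lies in some $U_n$. Hence either $\varphi$ or a suitable $\varphi-\varphi_a$ is a homogeneous map killing $\eps$. Let $V_n$ be the $A$-module spanned by all elements $\psi([j])\in G_n$, where $j\in J$ and $\psi\colon M\to G$ is homogeneous of degree $n$ with $\psi(\eps)=0$. We have shown that the ideal $T$ is generated by the modules $U_n$ and $V_n$ together with the elements $\varphi_a([j])$. Consequently
$$T_0=U_0+V_0\quad\text{and}\quad T_1=W+U_1+V_1+T_0G_1.$$

a) It suffices to show that $V_0=J/I$. The inclusion $K\subset\cR'$ induces a map which kills $\eps$ and sends $[j]$ to the class of $j$. Thus $J/I\subset V_0$. Conversely, let $\psi$ have degree zero and let $b\in A$ represent $\psi([j])$. Given $a\in I$, we may write $aj=\sum_lq_lj_l$ with $q_l\in Q$ and $j_l\in J$ by Lemma~\ref{canonical}. Then $(at)[j]=\sum_l(q_lt)[j_l]$ in $M$. Applying $\psi$ gives $ab\in Q+I^2=Q$. Therefore $b\in Q:I=J$.

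b) If $a$ represents an element of $U_n$, then $(at^n)[j]=(ajt^{n+1})\eps$ in $M$, both sides being the class of $ajt^n\in K$. It follows that $U_nV_m=0$ for all $n$ and $m$. As $U_0=C/I$, we can take $U=U_1$ and $V=V_1$.

c) The inclusion $K\subset\cR'$ shows that $\tr(K)$ contains $u$ and $J$. Multiplication by $ct$, where $c\in C$, shows that it contains $C$ and $CJt$. By assumption it therefore contains $u$, $\fm$ and $It$.
\end{proof}

\begin{remark}
The ideals with $I=J$ are the good ideals of Goto, Iai and Watanabe~\cite{GIW}. The use of $J$ and $I:J$ to describe canonical traces of blowup algebras is due to Endo and Yoshida \cite[Sections 3 and 4]{EY}.
\end{remark}

We now show that the summands $U$ and $V$ can be discarded.

\begin{lemma}\label{connected}
If $G$ is nearly Gorenstein but not Gorenstein, then $C+J=\fm$ and $CJ$ is a reduction of $I$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{trace} a). Since $T_1=G_1$ and $T_0G_1=\fm G_1$, Lemma~\ref{trace} b) and Nakayama's lemma give
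$$G_1=W+U+V.$$
If $a\in I$ represents an element of $U$, then $aJ\subset I^2$, and so $aCJ\subset\fm I^2$. If $a$ represents an element of $V$, then $aC\subset I^2$, and again $aCJ\subset\fm I^2$. Thus the three products $WU$, $WV$ and $UV$ lie in the nilpotent ideal $\fm G$. This means that $\Proj G$ is the disjoint union of the open sets $D_+(W)$, $D_+(U)$ and $D_+(V)$.

Because $G$ is Cohen--Macaulay of dimension at least two, the ring $H^0(\Proj G,\cO)$ equals the local ring $G_0$. Hence $\Proj G$ is connected, and one of the three open sets is all of it. The corresponding module generates an ideal of height $d$ in $G$, and such an ideal has zero annihilator.

Now $U$ is annihilated by $J/I$, which is nonzero since $C\ne A$. Likewise $V$ is annihilated by $C/I$, which is nonzero since $C\supset I:\fm\supsetneq I$. Therefore $D_+(W)=\Proj G$. So $G_{n+1}=WG_n$ for large $n$, and $I^{n+1}=CJI^n$ by Nakayama's lemma.
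\end{proof}

\begin{proposition}\label{factorization}
Suppose that $C$ and $J$ are proper ideals and that $CJ$ is a reduction of $I$. Then the following hold:
\begin{itemize}
\item[1)] $d=2$ and $C$ is a parameter ideal;
\item[2)] $I=CJ$;
\item[3)] there are generators $c,c'$ of $C$ such that the image of $J$ in $A/(c)$ is a principal ideal.
\end{itemize}
\end{proposition}

\begin{proof}
1) Let $P=(c_1,\ldots,c_d)$ be a minimal reduction of $C$. Then $PJ$ is a reduction of $CJ$, and hence of $I$. By Lemma~\ref{canonical} b) we may assume that $Q\subset PJ$. We can then write the generators of $Q$ as $q_i=\sum_l a_{il}c_l$ with all $a_{il}\in J$, so that $\delta=\det(a_{il})\in J^d\subset J^2$. By \eqref{C} and \eqref{determinant},
$$C=Q:J^2\subset Q:\delta=P.$$
Thus $C=P$. The same two formulas now give
$$J^2\subset Q:C=Q+(\delta)\subset Q+J^d.$$
If $d\ge3$, Nakayama's lemma yields $J^2\subset Q$. Then $C=A$, contrary to the assumption. Hence $d=2$.

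2) We have $Q:CJ=(Q:J):C=I:C$. Take $a\in I:C$. Then $aCJ\subset IJ=QJ$, which says that $W$ annihilates $a\eps\in M$. The ideal $WG$ has height two and $M$ is a maximal Cohen--Macaulay module. Therefore $a\eps=0$, that is, $a\in J$. So $Q:CJ\subset J$. Since $Q\subset CJ$, formula \eqref{duality} gives $CJ\supset Q:J=I$. The opposite inclusion holds by the definition of $C$.

3) Let $\fp$ be a minimal prime of $G$. It contains $\fm G$ but not $G_1$. By 2), multiplication therefore defines a nonzero $k$-bilinear map
$$C/\fm C\times J/\fm J\longrightarrow (G/\fp)_1.$$
As $k$ is infinite, there are $c\in C$ and $j\in J$ such that $cjt$ lies in no minimal prime of $G$. We can then choose $q\in I$ so that $(cj,q)$ is a reduction of $I$. By Lemma~\ref{canonical} b) we may take this ideal as $Q$. It follows that
$$I=Q:J\subset Q:j=(c,q).$$
Since $c\notin\fm C$, we have $C=(c,c')$ for some $c'$. In $\bar A=A/(c)$ we get
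$$c'J\bar A=I\bar A=q\bar A.$$
The element $c'$ is a nonzerodivisor on $\bar A$, and so $J\bar A$ is principal.
\end{proof}

\section{Main results}

The results of the preceding section combine to give our structure theorem.

\begin{theorem}\label{structure}
Let $A$ be a Gorenstein local ring of dimension $d\ge2$ with infinite residue field. Let $I$ be an $\fm$-primary ideal with $I^2=QI$ for a parameter ideal $Q\subset I$, and set $J=Q:I$. The following conditions are equivalent:
\begin{itemize}
\item[i)] $\cR'$ is nearly Gorenstein but not Gorenstein;
\item[ii)] $G$ is nearly Gorenstein but not Gorenstein;
\item[iii)] $d=2$, and there is a parameter ideal $P$ such that $I=PJ$ and $P+J=\fm$.
\end{itemize}
When they hold, one may take $P=I:J$, and the maximal ideal of $A/P$ is then principal. In particular $\mu(\fm)\le3$.
\end{theorem}

\begin{proof}
Condition i) implies ii) by \eqref{descent}. Assume ii). Lemma~\ref{connected} and Proposition~\ref{factorization} give iii) with $P=C$. The maximal ideal of $A/C$ is the image of $J$, which is principal by Proposition~\ref{factorization} 3).

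Assume iii). Then $P\subset C$, so that $I=CJ$ and $\fm\subset C+J$. By Lemma~\ref{trace} c), $\cR'$ is nearly Gorenstein. We have $J\ne A$, and $I=PJ\ne J$ by Nakayama's lemma. So $G$ is not Gorenstein by Lemma~\ref{trace} a), and neither is $\cR'$.
\end{proof}

\begin{remark}
The equivalence of i) and ii) was obtained by Endo and Yoshida in \cite[Proposition 4.3]{EY}.
\end{remark}

Before turning to the conjecture, we measure how far a stable ideal in a regular ring is from its integral closure $\bar I$.

\begin{lemma}\label{length}
Let $A$ be regular of dimension two and let $I$ be stable. If the numbers $r_B$ are those attached to $\bar I$ in \eqref{HD}, then
$$\ell(J/I)=2\,\ell(\bar I/I)+\sum_Bf_Br_B.$$
In particular $\ell(J/I)\ge\ord(I)$, and equality implies that $I$ is a power of $\fm$.
\end{lemma}

\begin{proof}
By \eqref{duality} we have $e(\bar I)=\ell(A/Q)=\ell(A/I)+\ell(A/J)$. Hence
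$$\ell(J/I)=2\,\ell(A/I)-e(\bar I)=2\,\ell(\bar I/I)+2\,\ell(A/\bar I)-e(\bar I),$$
and the formula follows from \eqref{HD}. The term with $B=A$ is $r:=\ord(\bar I)=\ord(I)$. If $\ell(J/I)=r$, then $I=\bar I$ and $r_B=0$ for all $B\ne A$. Thus $\ell(A/I)=r(r+1)/2=\ell(A/\fm^r)$. As $I\subset\fm^r$, we conclude that $I=\fm^r$.
\end{proof}

\begin{theorem}\label{conjecture}
Let $A$ be a two-dimensional regular local ring with infinite residue field, and let $I$ be an $\fm$-primary ideal which is not a parameter ideal. The following conditions are equivalent:
\begin{itemize}
\item[i)] $\cR'$ is nearly Gorenstein;
\item[ii)] $G$ is nearly Gorenstein;
\item[iii)] $I=\fm^r$ with $r\ge2$, or $I=(x^2,xy,y^{n+1})$ with $n\ge1$ for some regular system of parameters $x,y$.
\end{itemize}
In particular, if $\cR'$ is nearly Gorenstein, then $I$ is integrally closed.
\end{theorem}

\begin{proof}
We start with a computation. Let $\fm=(x,y)$ and $s,n\ge1$, and consider
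$$I_{s,n}=(x,y^n)(y,x^s)=(xy,x^{s+1},y^{n+1}),\qquad Q_{s,n}=(xy,\,x^{s+1}+y^{n+1}).$$
Then $I_{s,n}=Q_{s,n}+(x^{s+1})$, and this ideal needs three generators. The identities
\begin{align*}
x^{2s+2}&=(x^{s+1}+y^{n+1})x^{s+1}-xy\cdot x^sy^n,\\
x^{s+2}&=(x^{s+1}+y^{n+1})x-xy\cdot y^n
\end{align*}
show that
\begin{equation}\label{threegen}
I_{s,n}^2=Q_{s,n}I_{s,n}\quad\text{and}\quad Q_{s,n}:I_{s,n}=\fm.
\end{equation}

Assume iii). If $I=I_{1,n}=(x,y^n)\fm$, then i) follows from \eqref{threegen} and Theorem~\ref{structure}. If $I=\fm^r$, take $Q=(x^r,y^r)$. Then $I^2=QI$ and $J=\fm^{r-1}$, so that Theorem~\ref{structure} applies with $P=\fm$. Moreover, i) implies ii) by \eqref{descent}.

Assume ii). Since $G$ is Cohen--Macaulay, $I$ is stable. We have $I\ne Q$ by assumption and $I\ne J$ by Lemma~\ref{length}, so that $G$ is not Gorenstein. By Theorem~\ref{structure} we have $I=CJ$ and $C+J=\fm$, and $\fm/C$ is principal.

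Suppose first that $C=\fm$. Then $I=\fm J$, and
$$\ell(J/I)=\mu(J)\le\ord(J)+1=\ord(I).$$
By Lemma~\ref{length} we get $I=\fm^r$. Here $r\ge2$, because $\fm$ is a parameter ideal.

Suppose then that $C\ne\fm$. As $\fm/C$ is principal and nonzero, the image of $C$ in $\fm/\fm^2$ has dimension one. Since $C+J=\fm$, there is a regular system of parameters $x,y$ with $x\in C$ and $y\in J$. Both $A/(x)$ and $A/(y)$ are discrete valuation rings, so that $C=(x,y^n)$ and $J=(y,x^s)$ for some $n,s\ge1$. Thus $I=I_{s,n}$. By \eqref{threegen} and Lemma~\ref{canonical} b) we have $J=\fm$. Hence $s=1$, which proves iii).

Finally, the ideals in iii) are products of the integrally closed ideals $\fm$ and $(x,y^n)$. They are therefore integrally closed by Zariski's product theorem \cite[Chapter 14]{HS}.
\end{proof}

\begin{remark}
For ideals assumed to be integrally closed, the equivalence of i), ii) and iii) is \cite[Theorem 4.12]{EY}. The last assertion of Theorem~\ref{conjecture} is \cite[Conjecture 4.14]{EY}.
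\end{remark}

Over a singular ring the conclusion is the opposite one.

\begin{theorem}\label{singular}
Let $A$ be a Gorenstein local ring of dimension $d\ge2$ with infinite residue field, and suppose that $A$ is not regular. There exists a stable ideal $I$ for which $\cR'$ is nearly Gorenstein but not Gorenstein if and only if $d=2$ and $\mu(\fm)=3$. No such ideal is integrally closed.
\end{theorem}

\begin{proof}
The conditions on $A$ are necessary by Theorem~\ref{structure}. If such an ideal $I$ were integrally closed, then so would be the parameter ideal $I:J$. This is impossible, since by a theorem of Goto~\cite{Go} a Noetherian local ring with an integrally closed parameter ideal is regular.

Suppose now that $d=2$ and $\mu(\fm)=3$. Choose generators $x,y,z$ of $\fm$ such that $(x,z)$ is a reduction of $\fm$ and $P=(x,y)$ is a parameter ideal. Let $B=A/(z)$, with maximal ideal $\fn=PB$. This is a one-dimensional Cohen--Macaulay ring of embedding dimension two. Its associated graded ring is therefore $k[X,Y]/(F)$ for a form $F$ of some degree $m$. The initial form $X$ of $x$ is a nonzerodivisor there, because $xB$ is a reduction of $\fn$. It follows that $\fn^m=x\fn^{m-1}$, that is,
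\begin{equation}\label{reduce}
P^m\subset xP^{m-1}+(z).
\end{equation}
It also follows that the associated graded ring of $B/x^{m+1}B$ is $k[X,Y]/(F,X^{m+1})$. This ring is Gorenstein with socle in degree $2m-1$, and so
\begin{equation}\label{selflink}
x^{m+1}B:_B\fn^m=\fn^m.
\end{equation}

Set
$$J:=(z)+P^m,\qquad I:=PJ,\qquad q:=x^{m+1}+yz,\qquad Q:=(xz,q).$$
Clearly $Q\subset I$. A prime ideal containing $Q$ contains $(x,y)$ or $(x,z)$, so that $Q$ is a parameter ideal. As $P+J=\fm$, by Theorem~\ref{structure} it is enough to check that $Q:I=J$ and $I^2=QI$.

By \eqref{reduce} we have $P^{m+1}\subset xP^m+zP$. Hence
$$I=xJ+(yz)=xJ+(q).$$
Using \eqref{selflink} we now obtain
$$Q:I=(Q:x):J=(z,x^{m+1}):J=J.$$

For $0\le i<m$, multiplying \eqref{reduce} by $x^iP^{m-i}$ gives
$$x^iP^{2m-i}\subset x^{i+1}P^{2m-i-1}+zP^m.$$
Thus $P^{2m}\subset x^mP^m+zP^m$, and so $J^2\subset (z,x^m)J$. Therefore
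$$IJ=xJ^2+qJ\subset QJ+x^{m+1}J\subset QJ+yzJ.$$
Furthermore $yzJ\subset zI=xzJ+(qz)\subset QJ$. Hence $IJ=QJ$, and multiplication by $P$ gives $I^2=QI$.
\end{proof}

\begin{example}
Let $A=\mathbb C[[x,y,z]]/(x^2+y^2+z^2)$. The construction above gives
$$I=(xz,yz)+(x,y)^3,\qquad J=(z)+(x,y)^2,\qquad Q=(xz,\,x^3+yz).$$
These ideals have colengths $7$, $3$ and $10$, in accordance with \eqref{duality}. The ring $\cR'$ is nearly Gorenstein and $I$ is not a parameter ideal. The element $z^2$ does not belong to $I$, but it is integral over $I$, since $z^4+(xz)^2+(yz)^2=0$. Thus the last assertion of Theorem~\ref{conjecture} fails already for an ordinary double point.
\end{example}

We next pass to the Rees algebra. Here $A$ need not be Gorenstein, and we make no assumption on the reduction number. Suppose that $I$ has positive height and that $\cR$ is Cohen--Macaulay. Then $G$ is Cohen--Macaulay, and there is a descending filtration $(\omega_i)_{i\in\mathbb Z}$ of $K_A$, called the \textit{canonical filtration}, such that $I\omega_i\subset\omega_{i+1}$ for all $i$, $\omega_i=K_A$ for $i\le0$, and
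$$K_\cR\cong\bigoplus_{i\ge1}\omega_it^i,\qquad K_G\cong\bigoplus_{i\ge0}\omega_i/\omega_{i+1},$$
the latter up to a shift. See \cite[Section 2]{GI}, and also \cite[Section 2]{EY}.

\begin{theorem}\label{question}
Let $I$ be a proper ideal of height at least two in a Cohen--Macaulay local ring $A$ with a canonical module. If $\cR$ is nearly Gorenstein, then so is $G$.
\end{theorem}

\begin{proof}
Let $\varphi\colon K_\cR\to\cR$ be a nonzero homogeneous map of degree $n$. We regard its components as maps $\varphi_i\colon\omega_i\to A$ for $i\ge1$. The module $K_A/\omega_1$ is annihilated by $I$, which has grade at least two. Hence $\varphi_1$ extends to a map $\psi\colon K_A\to A$.

The maps $\varphi_i$ and $\psi$ agree on $I^{i-1}\omega_1$, since $\varphi$ is $\cR$-linear. The quotient $\omega_i/I^{i-1}\omega_1$ is annihilated by $I^i$, which contains a nonzerodivisor. So $\varphi_i$ is the restriction of $\psi$ for every $i\ge1$. If $\varphi_1$ were zero, we could take $\psi=0$ and would get $\varphi=0$. Thus $\varphi_1\ne0$, and $n\ge-1$.

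Suppose that $n\le0$. The inclusion $\psi(\omega_i)\subset I^{i+n}$ holds for $i\ge1$ by the above, and it holds for $i\le0$ because then $I^{i+n}=A$. Therefore $\psi$ induces a $G$-linear map
$$\bigoplus_i\omega_i/\omega_{i+1}\longrightarrow G.$$
For each $i\ge1$, its image contains the image of $\varphi_i(\omega_i)$ in $G_{i+n}$.

The module $K_\cR$ lives in positive degrees, so that only maps of degree $n\le0$ contribute to $\tr(K_\cR)$ in degrees zero and one. These two components are thus mapped into $\tr(K_G)$ by the surjection $\cR\to G$. By assumption they contain $\fm$ and $It$. Hence $\tr(K_G)$ contains $\fm/I$ and $G_1$, which generate the maximal graded ideal of $G$.
\end{proof}

Note that this proof does not use the assumption on the residue field. We end by combining Theorems~\ref{structure} and~\ref{question}.

\begin{corollary}\label{rees}
Let $A$ be a Gorenstein local ring of dimension $d\ge2$ with infinite residue field, and let $I$ be stable. Then $\cR$ is nearly Gorenstein but not Gorenstein exactly in the following cases:
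\begin{itemize}
\item[1)] $d=2$, $A$ is regular and $I=(x^2,xy,y^{n+1})$, where $\fm=(x,y)$ and $n\ge1$;
\item[2)] $d=3$, $A$ is regular and $I=\fm$;
\item[3)] $d=2$ or $d=4$, $e(A)=2$ and $I=\fm$.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite[Theorem 2.7]{U} (see also \cite[Section 3]{EY}) we have $\omega_i=A$ for $i\le d-2$ and $\omega_i=I^{i-d+1}J$ for $i\ge d-1$. By the preceding proof, the nonzero homogeneous maps $K_\cR\to\cR$ are multiplications by elements $at^n$ with $a\in A$ and $n\ge-1$. Hence the component of degree zero of $\tr(K_\cR)$ is $L\omega_1$, where
$$L:=\{a\in A\mid a\omega_i\subset I^{i-1}\text{ for all }i\ge1\}.$$
Observe also that, by \eqref{duality}, $I=J=\fm$ holds if and only if $I=\fm$ and $e(A)=2$.

Suppose that $\cR$ is nearly Gorenstein but not Gorenstein. Then $L\omega_1=\fm$, and $G$ is nearly Gorenstein by Theorem~\ref{question}.

If $d=2$, then $L=A$ and so $J=\fm$. When $G$ is Gorenstein, Lemma~\ref{trace} a) gives $I=J=\fm$. Otherwise Lemma~\ref{connected} and Proposition~\ref{factorization} 3) show that $\fm=J$ has two generators, so that $A$ is regular. Among the ideals of Theorem~\ref{conjecture}, those with $J=\fm$ are the ones in 1).

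If $d=3$, then $\omega_1=A$ and $L=C$, so that $C=\fm$. By Theorem~\ref{structure} the ring $G$ is Gorenstein. Since $C\ne A$, we must have $J=A$. Thus $\fm=C=I=Q$, which is case 2).

If $d\ge4$, then $\omega_1=\omega_2=A$. Hence $\fm=L\subset I$, and $I=\fm$. We cannot have $\omega_3=A$, for then $L\subset\fm^2$. Therefore $d=4$ and $J\ne A$, so that $I=J=\fm$.

Conversely, consider the listed cases with $d=2$. There $L\omega_1=J=\fm$, and the trace contains $CJt=It$. In the listed cases with $d>2$ we have $\omega_i=\fm^{i-2}$ for all $i$. Thus $L\omega_1=L=\fm$, and the trace contains $L\omega_2t=\fm t$.
\end{proof}

\begin{remark}
Endo and Yoshida proved in \cite[Section 3]{EY} that $d\le4$, that $I=\fm$ when $d=4$, and that for $d=2$ either $e(A)=2$ or case 1) holds. For $d=3$ they gave a criterion in terms of colon ideals. Corollary~\ref{rees} shows that in this dimension the maximal ideal of a regular ring is the only example.
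\end{remark}

\end{document}
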